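# Summability and divergence of 1/N-expansions in non-relativistic quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1/N$ series for bound-state energies is analysed to all orders for central potentials that are finite sums of powers, possibly with a logarithm, and have a single classical ground state. The series of every level is proved to be Borel summable to the exact energy. It has a non-zero radius of convergence if and only if the potential is harmonic or Coulombic. For every other sum of rational powers the coefficients are proved to grow factorially.

## 1. Introduction

Expansion in the inverse number of space dimensions is a standard way of computing bound states in atomic physics and in quark models. For a central potential in $N$ dimensions, with $\hbar=2m=1$, the radial equation is

$$
\Big[-\frac{d^2}{dr^2}-\frac{N-1}{r}\frac{d}{dr}+\frac{l(l+N-2)}{r^2}+\Lambda^2V(r)\Big]\Psi=\Lambda^2E\,\Psi , \tag{1}
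$$

where

$$
\Lambda=\nu+\sigma,\qquad \nu=l+\tfrac N2-1 .
$$

The real constant $\sigma$ fixes the expansion parameter. The ordinary expansion has $\sigma=1$, so that $\Lambda=k/2$ with $k=N+2l$. The choice $\sigma=0$ gives the expansion in Langer's angular momentum, and other values give shifted expansions [2, 3]. The level with $n$ radial nodes has a formal series

$$
E_n(\Lambda)\sim\sum_{j\ge0}c_j\Lambda^{-j}. \tag{2}
$$

It is called *convergent* if it converges for all sufficiently large $|\Lambda|$.

Bjerrum-Bohr [1] computed 30 to 100 terms of (2), with $\sigma=1$ and $n\le2$, for many potentials. (His potential and energy are $V/8$ and $kE/8$.) Most of the partial sums approached the exact energy and then moved away, while the oscillator and Coulomb potentials stood out. He concluded from this numerical evidence that the series are probably asymptotic.

Other work points the same way. Hikami and Brézin [4] and Popov and Sergeev [5] obtained factorial large-order formulas from instantons and complex classical trajectories. These calculations predict the growth constant, but they are not proofs. They assume that the dominant trajectory has been found and that its contribution does not vanish, and such contributions do vanish in quasi-exactly solvable models [6].

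Borel summability is known for anharmonic oscillators in the coupling constant [7] and for the zero-dimensional quartic vector model in $1/N$ [8]. For polynomial wells it has been treated by exact WKB methods [9, 10]. For $V=r^p$ with $p>0$, Degano and Masoero [11] proved the Bohr–Sommerfeld asymptotics at large angular momentum.

None of these results decides for which potentials (2) converges. That question is answered here for all levels of all admissible sums of powers and a logarithm. The answer parallels Bertrand's theorem on closed orbits: only $r^2$ and $-1/r$ give a convergent ordinary $1/N$ series. Borel summability, which is what exact WKB theory leads one to expect, is proved first because the argument needs it. The classification and the factorial lower bound are, to my knowledge, new.

The method does not locate any instanton. A convergent series is single-valued around $\Lambda=\infty$, whereas the boundary condition at $r=\infty$ rotates when $\Lambda$ does. The eigenfunction must then decay in a whole family of complex directions, and this forces it to be elementary. Rotation of decaying solutions is Sibuya's technique [12], and for polynomial potentials it is classical that decay in every second Stokes sector implies an elementary solution.

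## 2. Theory

### The potentials

The potentials considered are finite real sums

$$
V(r)=v_0\log r+\sum_{i\ge1}v_ir^{p_i},\qquad p_i>-2,\quad p_i\ne0 . \tag{3}
$$

An additive constant would change only $c_0$.

The potential is called *admissible* if $U=r^{-2}+V$ attains its infimum $U_0$ at exactly one point $r_0$, this minimum is non-degenerate, and $U_0<\lim_{r\to\infty}U$. It suffices that $r^3\,dV/dr-2$ has exactly one positive zero and that this zero is simple. Admissibility is assumed throughout. The potential is called *rational* if $v_0=0$ and all $p_i$ are rational.

Put $x=\log r$ and $\Psi=r^{1-N/2}\psi$. A prime denotes $d/dx$, and $r^\omega$ means $e^{\omega x}$ also for complex $x$. Equation (1) becomes

$$
\psi''=(\nu^2+\Lambda^2P)\psi,\qquad P=r^2(V-E), \tag{4}
$$

and $\Lambda$ may now vary continuously.

Let $2a\ge2$ be the largest exponent in $P$, where the term $-Er^2$ is always counted. At $E=U_0$ the leading term of $P$ is a positive multiple of $r^{2a}$, or of $xr^2$ if the logarithm dominates. The energy will range over a small complex disc $\mathcal D$ centred at $U_0$. The letter $C$ denotes constants that may change from line to line, and $\Lambda_0$ is increased when necessary.

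### How to sum the series

**Proposition 1.** *For every $n\ge0$ and real $\sigma$ there are $\delta,\Lambda_0,C>0$ with the following property. The level $E_n(\Lambda)$ exists for $\Lambda>\Lambda_0$, extends holomorphically to $|\Lambda|>\Lambda_0$, $|\arg\Lambda|<\pi/2+\delta$, and there satisfies*

$$
\Big|E_n(\Lambda)-\sum_{j<J}c_j\Lambda^{-j}\Big|\le C^{J+1}J!\,|\Lambda|^{-J}\qquad(J\ge0), \tag{5}
$$

*with $c_0=U_0$.*

The proof is in Appendix A. Asymptotic expansions are unique, so these $c_j$ are the coefficients given by the usual recursions.

By Watson's theorem [13], (5) implies that

$$
B(t)=\sum_{j\ge0}c_{j+1}\frac{t^j}{j!}
$$

converges near $t=0$, continues along $t>0$ with $|B(t)|\le Ce^{Ct}$, and gives

$$
E_n(\Lambda)=c_0+\int_0^\infty e^{-\Lambda t}B(t)\,dt\qquad(\operatorname{Re}\Lambda>\Lambda_0). \tag{6}
$$

In particular, a convergent series (2) sums to the exact energy, with no exponentially small correction.

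### Continuation around $\Lambda=\infty$

Two solutions of (4) are needed.

The regular solution $\phi$ behaves as $r^\nu$ at $r=0$ when $\operatorname{Re}\nu>0$. If there is no logarithm, write $P=\sum_\beta P_\beta r^\beta$. Then

$$
\phi=r^\nu\sum_\omega g_\omega r^\omega,\qquad g_0=1,\qquad 
\omega(\omega+2\nu)g_\omega=\Lambda^2\sum_\beta P_\beta\,g_{\omega-\beta}. \tag{7}
$$

Here $\omega$ runs over sums of exponents of $P$, and only finitely many such sums lie in any bounded interval. Since $\Lambda^2/[\omega(\omega+2\nu)]\to0$, the series converges absolutely for every $x$ unless a denominator vanishes.

With a logarithm the $g_\omega$ are polynomials in $x$ whose coefficients are rational in $\Lambda$. After the terms with $\omega\le K$ are subtracted, the remainder solves a Volterra equation from $x=-\infty$, which converges for $\operatorname{Re}\nu>-K/2$. In both cases, therefore, $\phi$ is a single-valued meromorphic function of $\Lambda$, with poles only at negative $\nu$, and it is holomorphic in $E$.

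For the second solution let $\Lambda=|\Lambda|e^{i\theta}$ lie on the logarithmic covering, with $|\Lambda|>1$ and $|\theta|<\Theta$. The bound $\Theta$ is arbitrary but fixed. Put $q=P+\nu^2/\Lambda^2$ and take $R$ large. The Liouville–Green theorem [14, Ch. 6, §11] gives a solution

$$
y=q^{-1/4}\exp\Big(-\Lambda\int_R^x\sqrt q\,dx\Big)(1+\epsilon),\qquad
|\epsilon|\le\exp\Big(\frac1{|\Lambda|}\int\big|q^{-1/4}(q^{-1/4})''\,dx\big|\Big)-1 . \tag{8}
$$

The last integral is taken along any path from $x$ to $+\infty-i\theta/a$ on which $\operatorname{Re}(\Lambda\int\sqrt q\,dx)$ does not decrease. Its integrand is $O(e^{-a\operatorname{Re}x})$. Consequently $\epsilon\to0$ uniformly as $\operatorname{Re}x\to\infty$ in the strip $|a\operatorname{Im}x+\theta|\le5\pi/4$.

The solution $y$ is holomorphic in $(\Lambda,E)$ and decays along the line $\operatorname{Im}x=-\theta/a$. Applying (8) at $x=R-i\theta/a$, and then Gronwall's inequality along a path of bounded length, gives

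$$
|y(0)|+|y'(0)|\le Ce^{C|\Lambda|}\qquad(|\theta|<\Theta,\ E\in\mathcal D). \tag{9}
$$

Let $W(\Lambda,E)=\phi y'-\phi'y$. For large real $\Lambda$ and integer $m$, the equation $W(\Lambda e^{-2\pi im},E)=0$ says that $\phi$ decays along $\operatorname{Im}x=2\pi m/a$. The eigenvalue condition is the case $m=0$. The following much stronger property is the key.

> **(D)** For all real $\Lambda>\Lambda_0$, the eigenfunction of $E_n(\Lambda)$ decays as $\operatorname{Re}x\to+\infty$ along every line $\operatorname{Im}x=h_m:=2\pi m/a$, $m\in\mathbb Z$.

**Lemma 2.** *Property (D) holds if (a) the series (2) converges, or (b) $V$ is rational and $B$ is entire.*

**Proof:** In case (a), let $\tilde E(\Lambda)$ be the sum. It is single-valued and lies in $\mathcal D$ for $|\Lambda|>\Lambda_0$. The function $W(\Lambda,\tilde E(\Lambda))$ is meromorphic for $|\Lambda|>\Lambda_0$, $|\theta|<\Theta$. By (6) it vanishes at $\theta=0$, so it vanishes identically. Take $\Theta>2\pi|m|$ and $\theta=-2\pi m$.

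Case (b) needs a quantitative form of this argument, given in Appendix B. ∎

### How to obtain the wave function

**Lemma 3.** *If (D) holds, then $v_0=0$.*

**Proof:** Suppose $v_0\neq0$ and fix $\Lambda>\Lambda_0$. The function $\psi(x)=\phi(x+ih_m)$ decays at both ends of the real line, so

$$
\int_{\mathbb R}\Big(|\psi'|^2+\big[\nu^2+\Lambda^2P(x+ih_m)\big]|\psi|^2\Big)dx=0 . \tag{10}
$$

Write

$$
P(x+ih_m)=P_m(x)+iv_0h_me^{2ih_m}r^2 .
$$

The terms of $P_m$ differ from those of $P$ only by phases, and the leading term is unchanged.

By Dirichlet's approximation theorem, we can let $m\to\infty$ along a sequence with $e^{2ih_m}\to1$. Put $\zeta=e^{-i\pi\operatorname{sgn}(v_0)/4}$. Eventually

$$
\operatorname{Re}\big(\zeta\, iv_0h_me^{2ih_m}\big)\ge|v_0|h_m/2 .
$$

Outside a compact interval independent of $m$, the quantity $\operatorname{Re}\zeta(\nu^2+\Lambda^2P_m)$ is positive: $\nu^2$ dominates on the left and the leading term on the right. Inside the interval it is bounded uniformly in $m$.

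Hence $\operatorname{Re}\zeta[\nu^2+\Lambda^2P(x+ih_m)]>0$ on the whole line for large $m$ in the sequence. Since $\operatorname{Re}\zeta>0$, this contradicts (10). ∎

For the rest of this section let $v_0=0$. A *power sum* is a finite linear combination of powers $r^\omega$ with $\omega\ge0$. The binomial series gives, for some $\eta>0$,

$$
\sqrt P=T+\gamma+O(|r|^{-\eta})\qquad(\operatorname{Re}x\to+\infty),
$$

where $\gamma$ is constant in $x$ and $T$ is a power sum with positive exponents. The same expansion holds for $\sqrt q$. Let $S$ be the power sum with $S'=T$ and no constant term.

Put $\varkappa=E$ if $a>1$, and $\varkappa=\sqrt{-E}$ if $a=1$. Then $\gamma$ and the coefficients of $T$ are polynomials in $\varkappa$ in the first case and Laurent polynomials in the second.

The level is called *elementary* if $v_0=0$ and, for all large real $\Lambda$, its eigenfunction has the form

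$$
\phi=r^\nu G\,e^{-\Lambda S}, \tag{11}
$$

with $G$ in a space $\mathcal G$ spanned by finitely many powers $r^\omega$, $\omega\ge0$, that do not depend on $\Lambda$.

**Lemma 4.** *If (D) holds, the level is elementary, and*

$$
d=-\nu-\tfrac a2-\Lambda\gamma \tag{12}
$$

*is independent of $\Lambda$ when evaluated at $E=E_n(\Lambda)$.*

**Proof:** Define $G$ by (11). By (D) and (8),

$$
G=C_mr^d(1+o(1)),\qquad C_m\ne0,
$$

as $\operatorname{Re}x\to\infty$ in the strip $|\operatorname{Im}x-h_m|\le5\pi/(4a)$. The error is uniform in $m$, because the shift by $ih_m$ changes only the phases of the lower terms of $P$. Neighbouring strips overlap, so all the $C_m$ are equal. Thus $G=C_0r^d(1+o(1))$ uniformly in $\operatorname{Im}x$.

By (7), $G=\sum G_\omega r^\omega$ converges absolutely for every $x$. Its exponents lie in the semigroup $\Omega$ generated by $0$ and the exponents of $P$ and $S$. This set is discrete and can be taken independent of $\Lambda$. For any real $\omega$,

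$$
G_\omega=\lim_{H\to\infty}\frac1{2H}\int_{-H}^HG(x+ih)\,e^{-\omega(x+ih)}\,dh .
$$

Letting $x\to+\infty$ gives $G_\omega=0$ for $\omega>d$, and $G_d=C_0\neq0$. So $G$ is a power sum of degree $d\in\Omega$. The expression (12) is continuous in $\Lambda$ and takes values in $\Omega$, so it is constant. ∎

Substituting (11) in (4) gives

$$
G''+2(\nu-\Lambda T)G'+\big[\Lambda^2(T^2-P)-2\nu\Lambda T-\Lambda T'\big]G=0 . \tag{13}
$$

Let $Z$ be the set of complex pairs $(\Lambda,\varkappa)$, with $\varkappa\ne0$ if $a=1$, for which (13) has a non-zero solution in $\mathcal G$.

**Lemma 5.** *If the level is elementary, then $E_n(\Lambda)$ is algebraic and (2) converges. Moreover, $Z$ contains points with arbitrarily small $\Lambda>0$.*

**Proof:** On $\mathcal G$, equation (13) is a finite linear system. Thus $Z$ is the common zero set of its maximal minors.

These minors do not all vanish identically. Indeed, fix a large real $\Lambda$. Every real $\varkappa$ with $(\Lambda,\varkappa)\in Z$, positive if $a=1$, gives a bound state, and there are only countably many bound states.

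Hence the function $\varkappa(\Lambda)$ belonging to $E_n$ is algebraic. The convergent Puiseux series of $E_n$ at infinity must coincide with its asymptotic series (2). Finally, the minors vanish along every continuation of $\varkappa(\Lambda)$, which gives the last statement. ∎

## 3. The results

**Theorem 1.** *Let $V$ be admissible, $n\ge0$, and $\sigma$ real.*

1. *The series (2) is Borel summable to the exact energy, as in (6).*
2. *It converges if and only if the level is elementary. In particular it diverges whenever $V$ contains a logarithm.*
3. *If it diverges and $V$ is rational, then*

$$
0<\limsup_{j\to\infty}\Big(\frac{|c_j|}{j!}\Big)^{1/j}<\infty . \tag{14}
$$

**Proof:** Part 1 and the upper bound in (14) follow from Proposition 1. Part 2 follows from Lemmas 2(a), 3, 4 and 5. If the upper limit in (14) is zero, then $B$ is entire, and Lemmas 2(b), 4 and 5 show that the series converges. ∎

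For rational potentials there is thus no behaviour between convergence and factorial divergence. For the two standard expansion parameters, the convergent cases can be listed.

**Theorem 2.** *Let $V$ be admissible, $n\ge0$, and $\sigma=1$ or $\sigma=0$. The series (2) converges if and only if $V=vr^2$ or $V=-v/r$, with $v>0$. For every other rational potential, (14) holds.*

**Proof:** For the two named potentials the well-known spectra give, respectively,

$$
E_n=\sqrt v\,\Big(2+\frac{4n+2-2\sigma}{\Lambda}\Big),\qquad
E_n=-\frac{v^2}{4}\Big(1+\frac{2n+1-2\sigma}{2\Lambda}\Big)^{-2}. \tag{15}
$$

Both series converge.

Conversely, suppose (2) converges. The level is then elementary and (12) is constant. By Lemma 5, choose points of $Z$ with $\Lambda\downarrow0$, so that $\nu\to-\sigma$. Subsequences will be taken without further comment.

Shift $x$ by a complex constant so that the leading term of $\Lambda T$ becomes $r^a$. Such shifts preserve $\mathcal G$. Equation (4) becomes

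$$
\psi''=\Big(\nu^2+r^{2a}+\sum_{\beta<2a}\eta_\beta r^\beta\Big)\psi,\qquad
\eta_\beta=\Lambda^2P_\beta\big(\Lambda\sqrt{P_{2a}}\big)^{-\beta/a}, \tag{16}
$$

where $\sqrt{P_{2a}}=\varkappa$ if $a=1$.

*Step 1: the limiting equation.* If $a>1$, put $b=2$. Then $\eta_\beta\to0$ for every $\beta\ne b$.

If $a=1$, let $b$ be the largest exponent of $P$ below 2. Either $\Lambda\varkappa$ stays away from zero and all $\eta_\beta\to0$, or $\Lambda\varkappa\to0$ and $\eta_\beta/\eta_b\to0$ for every $\beta\ne b$.

Suppose that $|\eta_b|\to\infty$. Replace $r$ by $\rho r$, where $\rho^{2a-b}=\eta_b$. Then, coefficient by coefficient,

$$
\Lambda^2P=\rho^{2a}\big(r^{2a}+r^b+o(1)\big),\qquad \Lambda T=\rho^a\big(T_\infty+o(1)\big),
$$

for a power sum $T_\infty$. Normalise $G$ in $\mathcal G$ so that it has a non-zero limit, and divide (13) by $\rho^{2a}$. The limit gives $T_\infty^2=r^{2a}+r^b$. This is impossible, because $T_\infty$ is entire in $x$ and the right side has simple zeros.

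Hence $\eta_b$ has a finite limit $\eta$, and all other $\eta_\beta$ tend to zero. Normalising $G$ in the variable of (16), we obtain a non-zero solution $\psi_0=r^{-\sigma}G_0e^{-S_0}$ of

$$
\psi_0''=(\sigma^2+r^{2a}+\eta r^b)\psi_0 . \tag{17}
$$

Here $G_0\in\mathcal G$, and $S_0$ is a power sum with leading term $r^a/a$. The solution decays along all the lines $\operatorname{Im}x=h_m$. At $r=0$ it is a series in real powers, without logarithms, and it begins with $r^\sigma$ or $r^{-\sigma}$.

*Step 2: the leading power is harmonic or Coulombic.* There are three cases.

(i) Suppose $\eta=0$. Then $S_0=r^a/a$, and $\psi_0$ is a multiple of the Bessel function $K_{\sigma/a}(r^a/a)$. Its large-argument expansion terminates only if $\sigma/a$ is half an odd integer. Since $a\ge1$, this forces $\sigma=1$ and $a=2$, with $\psi_0\propto r^{-1}e^{-r^2/2}$.

(ii) Suppose $\eta\ne0$ and $\psi_0$ begins with $r^\sigma$. Put $\psi(x)=\psi_0(x+ih_m)$. Multiplying its equation by $\bar\psi$ and integrating over the real line gives

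$$
\eta\,e^{2\pi imb/a}\int r^b|\psi|^2dx=-\int\big(|\psi'|^2+(\sigma^2+r^{2a})|\psi|^2\big)dx<0 .
$$

The boundary terms vanish also for $\sigma=0$, since then $\psi$ is bounded and $\psi'\to0$ at $-\infty$. Taking $m=0$ and $m=1$ shows that $\eta<0$ and that $b/a$ is an integer. As $0<b<2a$, it follows that $b=a$.

(iii) Suppose $\eta\ne0$, $\sigma=1$, and $r\psi_0=\sum g_\omega r^\omega$ with $g_0=1$. Then

$$
\omega(\omega-2)g_\omega=\eta g_{\omega-b}+g_{\omega-2a}.
$$

At $\omega=2$ the right side must vanish. For $a>1$ this would give $\eta=0$. Hence $a=1$ and $\eta g_{2-b}=-1$.

Below $\omega=2$ only multiples of $b$ occur in the series. So 2 is a multiple of $b$, and $b\le1$. If $b<1$, then $\gamma=0$ identically, and (12) is not constant. Therefore $b=1$, $g_1=-\eta$ and $\eta=\pm1$. The decaying solutions for these two signs are

$$
\psi_0=r^{-1}e^{-r},\qquad \psi_0=r^{-1}(1+2r)e^{-r}.
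$$

In all three cases $b=a\in\{1,2\}$ and $S_0=r^a/a$. Moreover, $G_0$ is a polynomial in $r^a$, which can be taken real.

*Step 3: there are no further powers.* Suppose $P$ has an exponent other than $a$ and $2a$, and let $s$ be the largest such exponent. It is not a multiple of $a$, and $0<s<1$ if $a=1$.

Every other such exponent $\beta$ satisfies $\eta_\beta/\eta_s\to0$. For $a=2$ this is immediate from (16). For $a=1$ it follows because $\eta\ne0$ forces $\Lambda\varkappa\to0$.

Write the solution of (16) as $\psi=r^\nu Ge^{-\Sigma}$, where $\Sigma$ is the rescaled $\Lambda S$, and put

$$
\tilde\psi(x)=e^{-2\pi i\nu/a}\psi(x+2\pi i/a)=r^\nu\tilde Ge^{-\tilde\Sigma}.
$$

Both $G$ and $\tilde G$ tend to $G_0$. The Wronskian $\psi\tilde\psi'-\psi'\tilde\psi$ equals $r^{2\nu}He^{-\Sigma-\tilde\Sigma}$, with $H$ in a fixed finite-dimensional space of power sums. Differentiating it gives

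$$
H'+(2\nu-\Sigma'-\tilde\Sigma')H=G\tilde G\sum_\beta\big(e^{2\pi i\beta/a}-1\big)\eta_\beta r^\beta .
$$

The term $\beta=a$ drops out. Divide by $(e^{2\pi is/a}-1)\eta_s$. The right side then tends to $r^sG_0^2$.

The operator on the left tends to $H\mapsto H'-2(\sigma+r^a)H$. This is injective on power sums, as the highest power shows. The divided $H$ therefore has a limit $H_0$, and

$$
\big(r^{-2\sigma}H_0\,e^{-2r^a/a}\big)'=r^s\psi_0^2 . \tag{18}
$$

Differentiation preserves exponents modulo $a$, and $2\sigma\in a\mathbb Z$. We may therefore discard all terms on the left whose exponents are not in $s+a\mathbb Z$.

For $\omega\in s+a\mathbb Z$ define a linear functional by

$$
I\big(r^\omega e^{-2r^a/a}\big)=\frac1a\Big(\frac a2\Big)^{\omega/a}\Gamma\Big(\frac\omega a\Big).
$$

It equals the integral over real $x$ when $\omega>0$. It vanishes on derivatives, because $\Gamma(z+1)=z\Gamma(z)$. Thus (18) gives $I(r^s\psi_0^2)=0$.

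In case (ii), however, $I(r^s\psi_0^2)$ is a convergent positive integral. For the three explicit functions in (i) and (iii) it is a positive multiple of

$$
\Gamma(s/2-1),\qquad\Gamma(s-2),\qquad(s^2-s-1)\,\Gamma(s-2),
$$

respectively. None of these vanishes; for the last one, recall that $0<s<1$. This is a contradiction.

So $P$ contains only the exponents $a$ and $2a$. This is the oscillator when $a=2$ and the Coulomb potential when $a=1$. The final assertion follows from Theorem 1. ∎

The table applies Theorem 2 to the potentials of the form (3) that are listed there and were studied in [1]. Each satisfies the sufficient condition for admissibility given after (3), with any positive overall factor. The entries refer to $\sigma=1$ and hold for every $n$.

| Potential | Series in $1/k$ |
|---|---|
| $r^2$ | terminates |
| $-1/r$ | converges exactly for $k>\lvert 2n-1\rvert$ |
| $r^p/p$, with $p>-2$ and $p\ne-1,0,2$ | diverges; (14) holds for rational $p$ |
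| $\log r$ | diverges |
| $r-v/r$ and $r^2+vr^4$, with $v>0$ | diverges; (14) holds |
| $(r^2-R^2)^2$ | diverges; (14) holds |
| $s^2r^{2s-2}-s(s+1)r^{s-2}$, with $1<s<2$ (constructed from $e^{-r^s}$) | diverges; (14) holds for rational $s$ |

For a single power, Theorem 2 holds with every shift. Scaling gives

$$
E_n^{(\sigma)}(\Lambda)=(\nu/\Lambda)^{2p/(p+2)}E_n^{(0)}(\nu),
$$

so convergence does not depend on $\sigma$. In particular, the shifted expansion of [2] diverges for every power other than $2$ and $-1$.

For sums of powers some restriction on $\sigma$ is necessary. Take $V=r^{2a-2}-2r^{a-2}$ with $a>1$, and $\sigma=a/2$. Then $\psi=r^\nu e^{-\Lambda r^a/a}$ solves (4) with $E=0$, and the ground-state series vanishes identically. This is an elementary level in the sense of Theorem 1.

## 4. Discussion

For admissible potentials, the asymptotic character inferred numerically in [1] is now proved, with the remainder bound (5). Apart from the oscillator and Coulomb cases, the series diverges at every finite $k$. The apparent convergence at high $l$ reported in [1] for other powers is therefore an effect of stopping at finite order.

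The two exceptional series really do converge, and are not cases of very slow divergence. The one divergent Coulomb entry in [1] has $n=2$, $l=0$ and $N=3$. By (15) it lies exactly on the circle of convergence $k=2n-1$.

Several questions are not settled here.

- The value of the upper limit in (14), which instanton calculations predict, is not determined.
- For irrational exponents and for the logarithm, divergence and the factorial upper bound are proved, but the factorial lower bound is not. The poles of $\phi$ are then too numerous to be removed by the sine factor used in Appendix B.
- The threshold $\Lambda_0$ in (6) is not estimated.
- Potentials outside the class (3), such as $r^2+tr^2/(1+gr^2)$, are not classified.

## Appendix A. How to bound the remainder

This appendix proves Proposition 1. It combines three standard devices: a Liouville map to the harmonic oscillator, complex dilation, and the passage from exponentially accurate approximations to factorial bounds.

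### The Liouville map

Put $Q=r^2(U-U_0)$ and $E=U_0+\varepsilon/\Lambda$. On the real line $Q$ is positive except for a double zero at $x_0=\log r_0$. Define an increasing real-analytic bijection $z(x)$ of $\mathbb R$ by

$$
\tfrac12z^2=w(x):=\Big|\int_{x_0}^x\sqrt Q\,dx\Big| .
$$

Let a dot denote $d/dz$. Then $\dot x^2=z^2/Q$, and the substitution $\psi=\dot x^{1/2}u$ turns (4) into

$$
\ddot u=\big[\Lambda^2z^2-\Lambda(\varepsilon f+f_1)+f_2\big]u, \tag{A1}
$$

where

$$
f=r^2\dot x^2,\qquad f_1=2\sigma\dot x^2,\qquad f_2=\sigma^2\dot x^2-\tfrac12\{x,z\}.
$$

Here $\{x,z\}$ is the Schwarzian derivative, and $f(0)>0$.

For small $\delta$, these three functions are holomorphic and $O(1+|z|^2)$ on

$$
D=\{|z|<\delta\}\cup\{|\arg z|<\delta\}\cup\{|\arg(-z)|<\delta\}.
$$

On bounded sets this follows from real analyticity. The two ends are treated as follows.

As $\operatorname{Re}x\to+\infty$ in $|\operatorname{Im}x|<1$, the leading term of $Q$ gives $(\log w)'\to a$. So $\log w$ is univalent on a far half-strip, and its image contains a half-strip about the real axis. Hence $x(z)$ continues to a sector, with $z\dot x\to2/a$.

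As $x\to\infty$ in $|\arg(-x)|<\pi/4$, one has $Q\to1$ and $w'\to-1$. Hence $x(z)$ continues to a sector about the negative axis, with $\dot x/z\to-1$.

At both ends $1/Q$ and $r^2/Q$ are bounded. Cauchy's estimates give $\{x,z\}=O(z^{-2})$ in smaller sectors. This proves the claim.

### The perturbed oscillator

Put $g=\Lambda^{-1/2}$ and $z=g\tau t$, with $t$ real and $\tau$ on or near the arc $|\tau|=1$, $|\arg\tau|\le\pi/4-\delta/2$. Define $\bar\varepsilon$ by $\bar\varepsilon f(0)+f_1(0)=2n+1$. Equation (A1) becomes

$$
\big[L_\tau+K-(\varepsilon-\bar\varepsilon)(f(0)+F)\big]u=0, \tag{A2}
$$

where

$$
L_\tau=-\tau^{-2}\partial_t^2+\tau^2t^2-(2n+1),
$$

$$
F=f(z)-f(0),\qquad K=-\bar\varepsilon F-f_1(z)+f_1(0)+g^2f_2(z).
$$

Let $X=\{u\in H^2(\mathbb R):t^2u\in L^2\}$. If $|\arg(g\tau)|<\delta$, then $K$ and $F$ have norm $O(|g|)$ as operators from $X$ to $L^2$.

For $|\arg\tau|<\pi/4$, the complex oscillator $L_\tau:X\to L^2$ is Fredholm of index zero (see [15]). Its kernel is spanned by the Hermite function $u_\tau=H_n(\tau t)e^{-\tau^2t^2/2}$, and its range is $\{v:\int u_\tau v\,dt=0\}$. Rotating the contour shows that $\int u_\tau^2\,dt\ne0$.

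Impose the normalisation $\int u_\tau u\,dt=\int u_\tau^2\,dt$. The linearisation of the normalised equation in $(u,\varepsilon)$ is then invertible at $K=F=0$. By the implicit function theorem, for all small operators $K,F:X\to L^2$ there is a unique solution near $(u_\tau,\bar\varepsilon)$. It depends holomorphically on $(K,F,\tau)$, with bounds uniform on the arc.

Suppose $K$ and $F$ are multiplication operators. Conjugation by $e^{\alpha t^2}$ leaves them unchanged and changes $L_\tau$ by $O(\alpha)$. Solve the conjugated problem for a small fixed $\alpha>0$, and multiply the solution by $e^{-\alpha t^2}$. By uniqueness the result is a multiple of $u$, with a factor close to 1. Therefore

$$
\|e^{\alpha t^2}u\|_X\le C. \tag{A3}
$$

Now take two such pairs $(K,F)$ and $(\hat K,\hat F)$. Multiplying each equation by the other solution and integrating gives

$$
(\varepsilon-\hat\varepsilon)\int u\hat u\,(f(0)+\hat F)\,dt=\int u\hat u\,\big[K-\hat K-(\varepsilon-\bar\varepsilon)(F-\hat F)\big]dt .
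$$

The integral on the left is bounded away from zero. If the two pairs agree on $t^2\le M$, then (A3) yields

$$
|\varepsilon-\hat\varepsilon|\le Ce^{-\alpha M}. \tag{A4}
$$

### The sector and the level

The solution $\varepsilon$ of (A2) is holomorphic in $\tau$. It is unchanged when $\tau$ is multiplied by a positive number near 1, since this only rescales $t$. It is therefore independent of $\tau$ on the connected arc allowed for a given $g$.

This defines $\varepsilon$ holomorphically for small $g$ with $|\arg g|<\pi/4+\delta/2$, that is, for large $\Lambda$ with $|\arg\Lambda|<\pi/2+\delta$.

For $g>0$ and $\tau=1$ the solution is real, and $u$ tends to the Hermite function in $C^1$ as $g\to0$. Outside a fixed interval, the equation reads $\partial_t^2u=(\text{positive function})\,u$, so a decaying solution has no zeros there. Thus $u$ has exactly $n$ zeros. By (A3), $\psi$ decays at both ends. Hence $U_0+\varepsilon/\Lambda$ is the level $E_n$.

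### The factorial bound

For an integer $M\ge1$, let $\varepsilon_M$ be the solution obtained by setting $K$ and $F$ to zero for $t^2>M$. For a small constant $c$, it is holomorphic and uniformly bounded in the full disc $|g|^2<c/M$. The reflection $t\to-t$ shows that it is even in $g$, so it is a holomorphic function of $\xi=1/\Lambda$.

Put $d_0=\varepsilon_1$ and $d_M=\varepsilon_{M+1}-\varepsilon_M$. By (A4),

$$
|d_M|\le Ce^{-\alpha M}\quad\text{for }|\xi|<\frac c{M+1}.
$$

Also $|\varepsilon-\varepsilon_M|\le Ce^{-\alpha M}$ when $|\xi|<c/M$ and $|\arg(g\tau)|<\delta$.

The $j$th Taylor coefficient of $d_M$ is at most $Ce^{-\alpha M}((M+1)/c)^j$ in modulus. Let $c_{j+1}$ be the sum of these coefficients over $M$.

For a given small $\xi$, put $M_*=\lfloor c/(2|\xi|)\rfloor$ and $\rho_M=2(M+1)|\xi|/c$. The difference $\varepsilon-\sum_{j<J}c_{j+1}\xi^j$ consists of three kinds of terms:

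- the Taylor remainders of order $J$ of $d_M$ for $M<M_*$, where $\rho_M\le1$;
- minus the Taylor polynomials of degree $J-1$ of $d_M$ for $M\ge M_*$, where $\rho_M>1$;
- the term $\varepsilon-\varepsilon_{M}$ with $M=M_*$.

Each is bounded by $Ce^{-\alpha M}\rho_M^J$. Therefore

$$
\Big|\varepsilon-\sum_{j<J}c_{j+1}\xi^j\Big|\le C\sum_{M\ge0}e^{-\alpha M}\rho_M^J\le C^{J+1}J!\,|\xi|^J .
$$

The coefficients do not depend on $\tau$, because the sectors overlap and asymptotic expansions are unique. This proves (5). ∎

## Appendix B. The case of an entire Borel transform

This appendix proves Lemma 2(b). Fix $m\ne0$ and $\Theta>2\pi|m|+\pi$.

### Removing the poles

All exponents of $P$ are multiples of some $\omega_0>0$. Put $\mu=2\nu/\omega_0$. In (7), with $\omega=j\omega_0$, the factor on the left is $\omega_0^2\,j(j+\mu)$. Hence $\phi$ has at most simple poles, located at negative integers $\mu$.

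For $|x|\le1$, induction on the partial sums of (7) gives

$$
\sum_\omega|g_\omega r^\omega|\le\prod_{j\ge1}\Big(1+\frac{C|\Lambda|^2}{j\,|j+\mu|}\Big)
\le\prod_{j\ge1}\Big(1+\frac{C|\Lambda|^2}{j^2}\Big)\Big(1+\frac{C|\Lambda|^2}{|j+\mu|^2}\Big).
$$

If $\mu$ is at distance at least $1/4$ from the integers, the product formula for $\sinh$ bounds this by $Ce^{C|\Lambda|}$. By the maximum principle, the entire function $\sin(\pi\mu)\,\phi$ obeys a bound of this form for all $\Lambda$. By Cauchy's estimate, so does its $x$-derivative at $0$.

Together with (9), this shows that $\hat W=\sin(\pi\mu)\,W$ is holomorphic and satisfies

$$
|\hat W|+|\partial_E\hat W|\le Ce^{C|\Lambda|}\qquad(|\Lambda|>1,\ |\theta|<\Theta,\ E\in\mathcal D), \tag{B1}
$$

after $\mathcal D$ has been shrunk slightly.

### Truncating the series

Let $A\ge1$ be arbitrary. Constants written $C_A$ may depend on $A$, and those written $C$ do not. Since $B$ is entire,

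$$
|c_{j+1}|\le C_A\,j!\,(2A)^{-j}.
$$

For large $L$ put

$$
J=\lfloor AL/2\rfloor,\qquad E^J(\Lambda)=\sum_{j\le J}c_j\Lambda^{-j},\qquad B_J(t)=\sum_{j<J}c_{j+1}\frac{t^j}{j!}.
$$

For $|\Lambda|\ge L/2$ the terms of $E^J-c_0$ are bounded by a geometric series, so $|E^J-c_0|\le C_A/L$. In particular $E^J\in\mathcal D$ for large $L$.

For $0\le t\le A$ one has $|B-B_J|\le C_A2^{-J}$. For $t\ge A$ one has

$$
|B_J|\le C_A(t/A)^J\le C_Ae^{Lt/2},\qquad |B|\le Ce^{Ct}.
$$

Inserting these bounds in (6) gives

$$
|E_n(\Lambda)-E^J(\Lambda)|\le C_Ae^{-AL/4}\qquad(\Lambda\ge L). \tag{B2}
$$

### Going around infinity

The function

$$
\Phi(\zeta)=\hat W\big(Le^\zeta,E^J(Le^\zeta)\big)
$$

is holomorphic in the fixed rectangle $|\operatorname{Re}\zeta|<\log2$, $|\operatorname{Im}\zeta|<\Theta$, where it is bounded by $Ce^{CL}$. On the segment $0\le\zeta\le1/2$, the eigenvalue condition together with (B1) and (B2) gives $|\Phi|\le C_Ae^{(C-A/4)L}$.

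Let $\kappa\in(0,1)$ be the harmonic measure of this segment, seen from $-2\pi im$ in the slit rectangle. It depends on neither $A$ nor $L$. The two-constants theorem gives

$$
|\Phi(-2\pi im)|\le C_Ae^{(C-\kappa A/4)L}.
$$

Since $E^J$ is single-valued, (B1) and (B2) allow $E^J(L)$ to be replaced here by $E_n(L)$. As $A$ was arbitrary, the function

$$
F_m(\Lambda)=\hat W\big(\Lambda e^{-2\pi im},E_n(\Lambda)\big)
$$

decays faster than every exponential on the positive axis.

By Proposition 1 and (B1), $F_m$ is holomorphic and of exponential type in a sector $|\arg(\Lambda-\Lambda_1)|\le\pi/2+\delta/2$, for large real $\Lambda_1$. Apply the Phragmén–Lindelöf theorem to the upper and lower halves of this sector. It shows that $F_m$ decays faster than every exponential on each interior ray. Because the opening exceeds $\pi$, these rays include the two vertical ones.

A function that is holomorphic and of exponential type in a closed half-plane, and decays exponentially along the boundary line, vanishes identically [16, §5.8]. Hence $F_m\equiv0$.

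Dividing by $\sin\pi\mu$ and using continuity gives $W(\Lambda e^{-2\pi im},E_n(\Lambda))=0$ for all real $\Lambda>\Lambda_0$. This is property (D). ∎
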